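\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\maxtb}{\overline{\tb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dfn}[1]{{\textbf{#1}}}

\begin{document}

\title{A short proof of the fillability criterion for 3-braid closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes and Ma proved that the closure of a 3-braid has a Legendrian representative with an orientable exact Lagrangian filling if and only if it is quasipositive and its Garside exponent is at least $-2$. We give a short proof. Their construction of maximal Thurston-Bennequin fronts and normal rulings is replaced by the observation that a product of nonnegative $3\times 3$ matrices has a nonzero diagonal entry, which determines the degree of the Kauffman polynomial. The proof uses neither Orevkov's characterization of quasipositive 3-braids nor the theorem of Boileau and Orevkov.
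\end{abstract}

\maketitle

\section{Introduction}

An oriented link is \dfn{orientably fillable} if one of its Legendrian representatives in the standard contact $\R^3$ is the oriented boundary of an embedded exact Lagrangian surface in the symplectization. Such links are quasipositive \cite{Eli95,BO01}, and positive links are orientably fillable \cite{HS15}. Hayden and Sabloff conjectured that a quasipositive knot is orientably fillable exactly when the HOMFLY bound on its maximum Thurston-Bennequin number $\maxtb$ is sharp \cite[Conjecture 1.3]{HS15}. Hughes and Ma \cite{HM25} settled the case of 3-braid closures, and this paper gives a simpler proof of their theorem.

Let $\Delta=\sigma_1\sigma_2\sigma_1\in\Br_3$. For $\beta\in\Br_3$, let $m=m(\beta)$ be the largest integer such that $\beta$ is conjugate to $\beta_+\Delta^m$ for some positive word $\beta_+$. This is Garside's summit exponent \cite{Gar69}, and it is the exponent in the normal form of \cite{HM25}. We write $\hat\beta$ for the closure of $\beta$ and $|\beta|$ for its exponent sum.

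\begin{theorem}[\cite{HM25}, Theorem 1.1]\label{thm:main}
Let $\beta\in\Br_3$. The link $\hat\beta$ is orientably fillable if and only if it is quasipositive and $m(\beta)\geq-2$.
\end{theorem}

Here a link is quasipositive if it is the closure of a quasipositive braid on any number of strands. This is weaker than quasipositivity of $\beta$ itself, as $\beta=\sigma_1\sigma_2^{-1}$ shows. We do not assume that $\hat\beta$ has braid index 3.

The hard part of the theorem is the obstruction for $m\leq-3$. Hughes and Ma start from a Legendrian front for $\hat\beta$ and destabilize it repeatedly, with four cases at each step. They then certify that the result maximizes $\tb$ by assembling a normal ruling from tables of local pieces. We construct no Legendrian link in this range. A filling forces $\maxtb\geq|\beta|-3$, so an upper bound on $\maxtb$ is all that is needed. We show that the Kauffman polynomial of $\hat\beta$ is the trace of a $3\times3$ matrix, up to terms of degree at most $2$ in the framing variable. The leading part of this matrix has nonnegative entries, so nothing cancels, and we obtain
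\[
\maxtb(\hat\beta)\leq|\beta|+m-1<|\beta|-3 .
\]

Quasipositivity enters only through one inequality between the HOMFLY polynomial and the slice Euler characteristic $\chi_4$. Fillable links satisfy the same inequality. As a result we need neither Orevkov's criterion \cite{Ore04}, which is used in \cite{HM25}, nor the results of \cite{Eli95,BO01}. The argument also gives the following criterion.

\begin{corollary}\label{cor:slice}
A 3-braid closure $K$ is orientably fillable if and only if $\maxtb(K)\geq-\chi_4(K)$. In particular, $K$ is orientably fillable if it is quasipositive and its HOMFLY bound is sharp.
\end{corollary}

The second sentence is the conjectural direction of the Hayden-Sabloff statement for these links, first obtained in \cite{HM25}.

Several ingredients come from earlier work. The expansion of the Kauffman polynomial in characters is due to Birman--Wenzl \cite{BW89} and Murakami \cite{Mur87}; see \cite{PH26} for explicit formulas on three strands, and \cite{Sto06} for other uses of this polynomial on closed 3-braids. Lemma~\ref{lem:trace} is a weak form of that expansion, which we prove directly. Our matrices give the Lawrence--Krammer representation \cite{Zin01}, and the idea of detecting powers of $\Delta$ by setting one of its variables to zero and using positivity is Krammer's \cite{Kra02}. Our fillings are built from the same moves as those of \cite{CGGLSS} for $m=-1$ and of \cite{HM25} for $m=-2$.

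\begin{remark}
Hughes and Ma also use their fronts to show that the bound $|\beta|+m-1$ is attained for quasipositive $\beta$ with $m\leq-2$, and to construct non-orientable fillings. We do not reprove those results.
\end{remark}

Section~\ref{sec:background} recalls the normal form of 3-braids and states the general results that we quote. Section~\ref{sec:polynomials} contains two skein computations, and Section~\ref{sec:fillability} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:slice} from them.

\section{Background}\label{sec:background}

\subsection{Normal form of 3-braids}

We write $\sim$ for conjugacy. Conjugation by $\Delta$ is the involution $\tau$ that exchanges $\sigma_1$ and $\sigma_2$. A \dfn{block} of a positive word is a maximal run of one letter. The next lemma is the usual normal form, with the short words left unsorted.

\begin{lemma}\label{lem:normal}
Let $\beta\in\Br_3$ and $m=m(\beta)$. Then $\beta\sim\beta_+\Delta^m$, where the positive word $\beta_+$ either has at most two letters or has the form
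\begin{equation}\label{eq:blocks}
\beta_+=\sigma_1^{k_1}\sigma_2^{k_2}\sigma_1^{k_3}\cdots\qquad\text{with $r\geq1$ blocks and all $k_j\geq2$}.
\end{equation}
In the second case, $r=1$ or $r\equiv m\pmod 2$.
\end{lemma}

\begin{proof}
The maximum defining $m$ exists because $3m\leq|\beta|$. Suppose that $\beta\sim x_1\cdots x_\ell\Delta^m$ with $x_j\in\{\sigma_1,\sigma_2\}$ and $\ell\geq3$. Extend the letters to a bi-infinite word by $x_{j+\ell}=\tau^m(x_j)$. Cyclic permutation shows that any $\ell$ consecutive letters can serve as $\beta_+$. Since $m$ is maximal, neither $\sigma_1\sigma_2\sigma_1$ nor $\sigma_2\sigma_1\sigma_2$ occurs, so no block of the bi-infinite word has length one. If that word is constant, then $r=1$. Otherwise, let $\beta_+$ start at the beginning of a block. The rule $x_{j+\ell}=\tau^m(x_j)$ shows that it stops at the end of a block and that $r\equiv m\pmod2$. Conjugating by $\Delta$ if necessary makes the first letter $\sigma_1$.
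\end{proof}

\subsection{Bennequin type inequalities}

A braid is \dfn{quasipositive} if it is a product of conjugates of the generators $\sigma_i$. For an oriented link $K$, let $\chi_4(K)$ be the largest Euler characteristic of a smooth oriented surface in $B^4$ that has boundary $K$ and no closed components.

\begin{theorem}[\cite{Rud93}]\label{thm:slice}
For $\gamma\in\Br_n$ we have $\chi_4(\hat\gamma)\leq n-|\gamma|$, with equality if $\gamma$ is quasipositive.
\end{theorem}

Let $H$ be the framed HOMFLY polynomial of an oriented diagram, and let $D$ be the framed Kauffman polynomial of an unoriented diagram, in its Dubrovnik form \cite{Kau90}. Both are regular isotopy invariants with values in $R=\Z[a^{\pm1},z^{\pm1}]$. Both equal $1$ on the round unknot and are multiplied by $a$ when a positive curl is added. Their skein relations are
\[
H:\quad\sigma_i-\sigma_i^{-1}=z,\qquad\qquad D:\quad\sigma_i-\sigma_i^{-1}=z(1-e_i),
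\]
where $e_i$ is the cup-cap tangle on strands $i$ and $i+1$. Adding a split circle multiplies $D$ by $\delta=1+(a-a^{-1})/z$. For a braid $\gamma$, we write $H(\gamma)$ and $D(\gamma)$ for the values on the closed braid diagram, and $\deg$ always means the highest power of $a$. The integer
\[
h(K)=|\gamma|-1-\deg H(\gamma)
\]
depends only on the link $K=\hat\gamma$.

\begin{theorem}\label{thm:bounds}
Let $K$ be the closure of $\gamma\in\Br_n$.
\begin{enumerate}
\item \textup{(Morton--Franks--Williams \cite{Mor86,FW87})} $|\gamma|-n\leq h(K)\leq|\gamma|+n-2$.
\item \textup{(HOMFLY bound \cite{FT97})} $\maxtb(K)\leq h(K)$.
\item \textup{(Kauffman bound \cite{Rud90})} $\maxtb(K)\leq|\gamma|-1-\deg D(\gamma)$.
\end{enumerate}
\end{theorem}

See \cite{Ng08} for short skein proofs of (2) and (3) for links. By Theorem~\ref{thm:slice} and part (1), every quasipositive link satisfies
\begin{equation}\label{eq:star}
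-\chi_4(K)\leq h(K).\tag{$*$}
\end{equation}
This is the only consequence of quasipositivity that we use.

\subsection{Exact Lagrangian fillings}

If $L$ is an oriented Lagrangian filling of $\La$, then $\tb(\La)=-\chi(L)$ \cite{Cha10}. This is an Euler number computation in the normal bundle $T^*L$, valid for any number of boundary components. After discarding any closed components of $L$, we see that every orientably fillable link satisfies
\begin{equation}\label{eq:filling}
\maxtb(K)\geq-\chi_4(K).
\end{equation}
By the HOMFLY bound, \eqref{eq:filling} implies \eqref{eq:star}.

For a positive word $\gamma$ on three strands, the \dfn{$(-1)$-closure} $\La(\gamma)$ is obtained by taking three parallel copies of the front of the $\tb=-1$ unknot, shifted vertically, and inserting $\gamma$ into the upper strands. Its smooth type is the closure of $\gamma\Delta^{-2}$. We use three standard facts; see \cite[Section 2]{CN22} and \cite[Section 2.1]{Hug21}.
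\begin{enumerate}
\item[(F1)] Applying a braid relation to $\gamma$ changes $\La(\gamma)$ by a Legendrian isotopy, namely a Reidemeister III move.
\item[(F2)] There is an oriented exact Lagrangian cobordism with negative end $\La(\gamma\sigma_i\gamma')$ and positive end $\La(\gamma\sigma_i^2\gamma')$. This is the local pinching, or $D_4^-$, cobordism \cite{EHK16,CZ22}.
\item[(F3)] $\La(\Delta^2)$ is the standard Legendrian unlink, which is filled by three disks.
\end{enumerate}
Legendrian isotopies give exact Lagrangian cobordisms, and a filling followed by a cobordism is again a filling \cite{Cha10,EHK16}.

\section{Polynomials of 3-Braid Closures}\label{sec:polynomials}

\subsection{The Kauffman polynomial}

Let $V$ be the $R$-module spanned by tangle diagrams with three endpoints on the left and one on the right, modulo regular isotopy and the skein, curl and circle relations of $D$. Three-strand tangles act on $V$ by concatenation on the left, and we denote this action by $\rho$. For $i=1,2$, let $u_i\in V$ be the crossingless tangle that joins the left endpoints $i$ and $i+1$. The skein module of tangles with four endpoints is free of rank three, with a basis given by the two crossingless tangles and one crossing \cite{MT90,Mor10}. Thus $u_1$, $u_2$ and $u_0=(\sigma_2-z)u_1$ form a basis of $V$.

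Put $t=a^{-1}$. Removing a curl, sliding a strand across a cup, and straightening a zigzag give
\[
\sigma_iu_i=tu_i,\qquad\sigma_1\sigma_2u_1=u_2,\qquad\sigma_2\sigma_1u_2=u_1,\qquad e_1u_2=u_1.
\]
The skein relation then yields $\sigma_1u_2=\sigma_1^{-1}u_2+z(u_2-u_1)=u_0+zu_2$, so that
\[
u_0=(\sigma_2-z)u_1=(\sigma_1-z)u_2.
\]
Applying $\sigma_1$ to the first expression and $\sigma_2$ to the second gives $\sigma_1u_0=u_2-ztu_1$ and $\sigma_2u_0=u_1-ztu_2$. In the ordered basis $(u_1,u_0,u_2)$ we therefore have
\begin{equation}\label{eq:matrices}
\rho(\sigma_1)=\begin{pmatrix}t&-zt&0\\0&0&1\\0&1&z\end{pmatrix},\qquad
\rho(\sigma_2)=\begin{pmatrix}z&1&0\\1&0&0\\0&-zt&t\end{pmatrix}.
\end{equation}
Multiplying gives $\rho(\Delta)=tJ$, where $J$ exchanges $u_1$ and $u_2$ and fixes $u_0$.

\begin{lemma}\label{lem:trace}
For every $\beta\in\Br_3$, the difference $f(\beta)=D(\beta)-\tr\rho(\beta)$ has degree at most $2$.
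\end{lemma}

\begin{proof}
The same formula defines $f$ on all three-strand tangles, and $f(xy)=f(yx)$. We first show that $f(\beta e_i)=0$. Write $e_i=u_iu_i^*$, where $u_i^*$ is the left-right reflection of $u_i$. For a tangle $v\in V$, the tangle $u_i^*v$ has two endpoints, so it is a scalar $\varphi(v)$ times a single strand, and $\varphi(v)$ is the value of $D$ on its closure. Then $\rho(\beta e_i)$ is the map $v\mapsto\varphi(v)\,\beta u_i$, whose trace is $\varphi(\beta u_i)$. The closure of $\beta u_iu_i^*$ is also the closure of $u_i^*\beta u_i$, so $D(\beta e_i)=\varphi(\beta u_i)$ as well.

It follows that $f$ factors through the Hecke algebra, the quotient of $\Z[z][\Br_3]$ by the relations $\sigma_i-\sigma_i^{-1}=z$. This algebra is spanned over $\Z[z]$ by $1$, $\sigma_1$, $\sigma_2$, $\sigma_1\sigma_2$, $\sigma_2\sigma_1$ and $\Delta$. Moreover, $\Delta$ is conjugate to $\sigma_1^2\sigma_2$, which equals $z\sigma_1\sigma_2+\sigma_2$ in the quotient. Hence $f(\beta)$ is a $\Z[z]$-linear combination of
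\[
f(1)=\delta^2-3,\qquad f(\sigma_1)=a\delta-t-z,\qquad f(\sigma_1\sigma_2)=a^2,
\]
each of which has degree $2$.
\end{proof}

\begin{proposition}\label{prop:kauffman}
Let $\beta=\beta_+\Delta^m$ with $\beta_+$ as in \eqref{eq:blocks} and $m\leq-3$. Then $\deg D(\beta)=-m$, and so $\maxtb(\hat\beta)\leq|\beta|+m-1$.
\end{proposition}

\begin{proof}
We have $\tr\rho(\beta)=t^m\tr\bigl(\rho(\beta_+)J^m\bigr)$, and the last trace lies in $\Z[z,t]$. Set $t=0$ in \eqref{eq:matrices}. The two resulting matrices $A_1$ and $A_2$ have entries in $\{0,1,z\}$, as does $J^m$, so no cancellation occurs in their products. For $k\geq2$, the central entry of $A_i^k$ contains the term $1\cdot z^{k-2}\cdot1$, and the central entry of $J^m$ is $1$. Hence $A_1^{k_1}A_2^{k_2}\cdots J^m$ has nonzero central entry, and therefore nonzero trace.

This shows that $\deg\tr\rho(\beta)=-m$. Since $-m\geq3$, Lemma~\ref{lem:trace} gives $\deg D(\beta)=-m$. The inequality is now the Kauffman bound.
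\end{proof}

\begin{remark}
The computation $\deg\tr\rho(\beta_+\Delta^m)=-m$ holds for every $m$ when $\beta_+$ is as in \eqref{eq:blocks}. Any conjugate $\beta_+'\Delta^{m'}$ with $\beta_+'$ positive has trace of degree at most $-m'$, so $m'\leq m$. This confirms that the exponent in the normal form of \cite{HM25} is $m(\beta)$.
\end{remark}

\subsection{The HOMFLY polynomial}

The next lemma disposes of the few normal forms that are too short for Proposition~\ref{prop:kauffman} or for the construction of fillings.

\begin{lemma}\label{lem:short}
Suppose that the closure $K$ of $\beta\in\Br_3$ satisfies \eqref{eq:star}. Then
\begin{enumerate}
\item $|\beta|\geq-2$, and
\item $\beta$ is not conjugate to $\beta_+\Delta^{-2}$ with $\beta_+$ as in \eqref{eq:blocks} and $r\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:slice} for the mirror image, \eqref{eq:star} and Theorem~\ref{thm:bounds}(1) give
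\[
-|\beta|-3\leq-\chi_4(K)\leq h(K)\leq|\beta|+1,
\]
which proves (1).

If (2) fails, then
\[
\beta\sim\sigma_1^{p+2}\sigma_2^{q+2}\Delta^{-2}=\sigma_1^{p+2}\Delta^{-1}\sigma_1^{q+2}\Delta^{-1}\sim\sigma_1^p\sigma_2^{-1}\sigma_1^q\sigma_2^{-1},
\]
where $p\geq0$, and $q\geq0$ or $q=-2$. Deleting one $\sigma_2^{-1}$ is an oriented band move from $K$ to the closure $T(2,p+q)$ of $\sigma_1^{p+q}\in\Br_2$. By Theorem~\ref{thm:slice},
\[
\chi_4(K)-1\leq\chi_4(T(2,p+q))\leq2-p-q=-|\beta|.
\]
So \eqref{eq:star} gives $h(K)\geq|\beta|-1$, that is, $\deg H(\beta)\leq0$.

Now let $H_k$ be the value of $H$ on $\sigma_1^k\in\Br_2$. We have $H_{-1}=a^{-1}$, $H_0=(a-a^{-1})/z$ and $H_{k+1}=zH_k+H_{k-1}$. Thus $\deg H_k\leq1$ for all $k$, with equality for $k\geq0$ and for $k=-2$. Apply the skein relation to the first $\sigma_2^{-1}$. The braid $\sigma_1^p\sigma_2\sigma_1^q\sigma_2^{-1}=\sigma_1^{p-1}\sigma_2^q\sigma_1$ is conjugate to $\sigma_1^p\sigma_2^q$, whose closure is a connected sum. Hence
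\[
H(\beta)=H_pH_q-za^{-1}H_{p+q}.
\]
This has degree $2$, a contradiction.
\end{proof}

\section{Orientable Fillability of 3-Braid Closures}\label{sec:fillability}

All of the fillings come from a single construction.

\begin{lemma}\label{lem:halves}
If $\gamma_1$ and $\gamma_2$ are positive words with at least three blocks each, then the closure of $\gamma_1\gamma_2\Delta^{-2}$ is orientably fillable and quasipositive.
\end{lemma}

\begin{proof}
Each $\gamma_j$ can be reduced to $\Delta$ by braid relations and moves $\sigma_i^2\to\sigma_i$. First shorten the first three blocks to single letters, so that the word begins with $\Delta$. Since $\Delta$ can be spelled to end in either generator, $\Delta\sigma_i$ reduces to $\Delta$, and the remaining letters are absorbed one at a time.

Read backwards, these steps turn $\Delta^2$ into $\gamma_1\gamma_2$. By (F1)--(F3), $\La(\gamma_1\gamma_2)$ has an oriented exact Lagrangian filling. The same steps build $\gamma_1\gamma_2\Delta^{-2}$ from the trivial braid by inserting positive generators. Each insertion multiplies the braid by a conjugate of a generator, so the result is quasipositive.
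\end{proof}

\begin{proposition}\label{prop:fill}
Let $K=\hat\beta$ with $m(\beta)\geq-2$. If $K$ satisfies \eqref{eq:star}, then it is orientably fillable and quasipositive.
\end{proposition}

\begin{proof}
Take $\beta=\beta_+\Delta^m$ as in Lemma~\ref{lem:normal}. We show that $K$ has the form required by Lemma~\ref{lem:halves}.

If $m\geq0$, then $\beta$ is a positive word, and we take $\gamma_1=\beta\Delta$ and $\gamma_2=\Delta$.

Let $m=-1$. If $\beta_+$ has at least three blocks, take $\gamma_1=\beta_+$ and $\gamma_2=\Delta$. Otherwise
\[
\beta\sim\sigma_1^p\sigma_2^q\Delta^{-1}\sim\sigma_1^{p+q}\Delta^{-1}\sim\sigma_1^k\sigma_2^{-1},\qquad k=p+q-2.
\]
Lemma~\ref{lem:short}(1) gives $k\geq-1$. So $K$ is the closure of the positive braid $\sigma_1^k\sigma_2$ if $k\geq0$, or of $\sigma_1\sigma_2$ if $k=-1$, and the first case applies.

Let $m=-2$. By Lemma~\ref{lem:short}(1), $\beta_+$ has at least four letters, so it has the form \eqref{eq:blocks} with $r=1$ or $r$ even. By Lemma~\ref{lem:short}(2), $r\geq4$. Moving the first letter of $\beta_+$ to the end, we can take
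\[
\gamma_1=\sigma_1^{k_1-1}\sigma_2^{k_2}\sigma_1,\qquad\gamma_2=\sigma_1^{k_3-1}\sigma_2^{k_4}\cdots\sigma_1.\qedhere
\]
\end{proof}

The obstruction follows at once from Section~\ref{sec:polynomials}.

\begin{proposition}\label{prop:obstruct}
If $K=\hat\beta$ satisfies \eqref{eq:filling}, then $m(\beta)\geq-2$.
\end{proposition}

\begin{proof}
Take $\beta=\beta_+\Delta^m$ as in Lemma~\ref{lem:normal}, and suppose that $m\leq-3$. Since \eqref{eq:filling} implies \eqref{eq:star}, Lemma~\ref{lem:short}(1) shows that $\beta_+$ has $|\beta|-3m\geq7$ letters. It therefore has the form \eqref{eq:blocks}. By Proposition~\ref{prop:kauffman} and Theorem~\ref{thm:slice},
\[
\maxtb(K)\leq|\beta|+m-1<|\beta|-3\leq-\chi_4(K),
\]
contrary to \eqref{eq:filling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\hat\beta$ is orientably fillable, then it satisfies \eqref{eq:filling} and \eqref{eq:star}. Proposition~\ref{prop:obstruct} gives $m\geq-2$, and Proposition~\ref{prop:fill} shows that $\hat\beta$ is quasipositive. Conversely, if $\hat\beta$ is quasipositive, then it satisfies \eqref{eq:star}. If also $m\geq-2$, it is orientably fillable by Proposition~\ref{prop:fill}.
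\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slice}]
Orientable fillability implies \eqref{eq:filling}. Conversely, \eqref{eq:filling} implies \eqref{eq:star} and $m\geq-2$, so Proposition~\ref{prop:fill} applies. Finally, if $K$ is quasipositive and $\maxtb(K)=h(K)$, then \eqref{eq:star} holds and is the same inequality as \eqref{eq:filling}.
\end{proof}

\end{document}
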